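# A short proof of the Adams–Ballmann alternative for amenable equivalence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderegg and Henry proved that an amenable ergodic equivalence relation acting on a Borel field of proper finite-dimensional CAT(0) spaces preserves a section at infinity or a field of flats. We give a short, self-contained proof. Its geometric inputs are the basic convexity properties of CAT(0) spaces and Helly's theorem. It uses no angles, Tits metric, circumcentres, gradient flows or splitting theorems.

## 1. Introduction

We prove the following theorem. The definitions are recalled in §5.

**Theorem** (Anderegg–Henry [AH, Theorem 1.1]). *Let $(\Omega,\mu)$ be a standard probability space, and let $\mathcal R$ be an amenable ergodic countable Borel equivalence relation on $\Omega$ that quasi-preserves $\mu$. Suppose that $\mathcal R$ acts by isometries on a Borel field $(X_\omega)$ of proper CAT(0) spaces, each of finite covering dimension. Then at least one of the following holds.*

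*(i) There is an invariant Borel section $\xi_\omega\in\partial X_\omega$.*

*(ii) There are $n\ge 0$ and an invariant Borel subfield $(C_\omega)$ such that almost every $C_\omega$ is isometric to $\mathbb R^n$.*

### Previous proofs

The model is the theorem of Adams and Ballmann on amenable groups [AB]. The proof in [AH] needs two substantial geometric inputs, and a Borel version of each.

- The first is the existence of circumcentres in the Tits boundary. It rests on the dimension and radius estimates of Fujiwara, Nagano and Shioya [FNS].
- The second is the Adams–Ballmann embedding into a product with a Hilbert space, together with the structure of the set of flat boundary points.

Duchesne [D, Theorem 1.8] proved the analogue for amenable actions of locally compact groups on fields of finite telescopic dimension; see also [BDL]. His fibres need not be proper, a case we do not treat. He uses a measurable Euclidean de Rham decomposition and the results of Caprace and Lytchak [CL]. These rest in turn on Helly's and Jung's theorems, gradient flows, Tits geometry, and the work of Lytchak and Schroeder [LS].

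### What is new

We replace this machinery by direct proofs of two propositions about a single space. Let $\mathcal E(X)$ be the space of continuous real functions on $X$ modulo constants, with the topology of locally uniform convergence. A *flat* is a set isometric to some $\mathbb R^n$, $n\geq 0$.

**Proposition A.** *To every continuous convex function $f$ with no minimum on a proper CAT(0) space $X$ of finite covering dimension, one can assign a point $\xi(f)\in\partial X$. The assignment depends only on the class of $f$ in $\mathcal E(X)$ and commutes with isometries between spaces.*

**Proposition B.** *Every proper CAT(0) space $X$ has a partition into flats $E_x\ni x$, respected by isometries between spaces, with the following property. Let $K(X)\subset\mathcal E(X)$ be the closed convex hull of the convex 1-Lipschitz functions*
$$g_x=\sqrt{1+d(\cdot,E_x)^2},\qquad x\in X.$$
*If $0\in K(X)$, then $X$ is a flat.*

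These fit together as follows. If (i) fails, Proposition A shows that invariant convex functions attain their minima. This gives a minimal invariant convex subfield $C$, on which such functions are constant. Amenability provides an invariant element of $K(C)$, so $C$ is flat by Proposition B. Both constructions are given by countable formulas, so measurability takes one lemma.

The statement of Proposition A is known from [AH, CL]. The new ingredients are the estimate in Step 1 of its proof, and Proposition B with its proof through squared distance functions.

The overall strategy is that of [AB]. The idea of replacing a nested family of convex sets by one linearly decreasing convex function comes from [CL], where Helly's theorem enters through Jung's. Step 2 of Proposition A is the standard uniqueness argument for a direction of steepest descent; compare [KLM]. The bilinear form in §4 is the quasilinearization of Berg and Nikolaev [BN].

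## 2. Preliminaries

In §§2–4, $X$ is a proper CAT(0) space with base point $o$, and $q_x=d(x,\cdot)^2$. We use the following textbook facts [BH, II.1, II.2, II.8].

The metric is convex. If $(z_s)_{s\in[0,1]}$ is the geodesic from $y$ to $z$, then
$$q_x(z_s)\le(1-s)q_x(y)+s\,q_x(z)-s(1-s)\,d(y,z)^2. \tag{1}$$
For a nonempty closed convex set $A$, the function $d(\cdot,A)$ is convex, and the nearest point projection $\pi_A$ is well defined and 1-Lipschitz. The space $X\cup\partial X$ is compact and metrizable. If $x_n\to\xi\in\partial X$, then the segments $[o,x_n]$ converge to the ray from $o$ to $\xi$, and $d(\cdot,x_n)-d(o,x_n)$ converges to the Busemann function of $\xi$.

We add two observations. First, if $A,B$ are nonempty closed convex sets and one contains the other, then
$$d(y,B)\le d(x,B)\qquad\text{for all } y\in[x,\pi_Ax]. \tag{2}$$
By convexity it suffices to check $y=\pi_Ax$. If $A\subset B$, the left side is then $0$. If $B\subset A$, use that $\pi_A$ is 1-Lipschitz and fixes $B$.

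Second, let $f$ be continuous, and let $\operatorname{Min}f$ be the set where it attains its infimum. By properness,
$$d(x,\{f<s\})\ \uparrow\ d(x,\operatorname{Min}f)\qquad\text{as } s\downarrow\inf f, \tag{3}$$
where $d(x,\emptyset)=\infty$ and $\inf f$ may be $-\infty$.

Finite dimension enters only through Helly's theorem [K, Proposition 5.3], [I]. The appendix recalls its short proof.

**Helly's theorem.** *Let $m=\dim X+1<\infty$. If every $m$ or fewer members of a family of compact convex subsets of $X$ have a common point, then all members do.*

## 3. Proof of Proposition A

For $s>\inf f$, let $D_s$ be the closure of $\{f<s\}$. These sets are nonempty, convex and nested. Put
$$u_s=d(\cdot,D_s)-d(o,D_s),\qquad F=\limsup_{s\downarrow\inf f}u_s,\qquad \lambda=\liminf_{x\to\infty}\frac{F(x)}{d(o,x)}.$$
Here $x\to\infty$ means $d(o,x)\to\infty$; the space is unbounded because $f$ has no minimum. The function $F$ is convex and 1-Lipschitz, and $F(o)=0$. In particular $\lambda\ge-1$.

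**Step 1: $\lambda<0$.** Let $m=\dim X+1$ and fix $t>0$. By (3), $d(o,D_s)\ge t$ for all $s$ close enough to $\inf f$. For these $s$, consider the compact convex sets
$$A_s=\{x: d(o,x)\le mt,\ u_s(x)\le -t\}.$$

Any $m$ of them, say $A_{s_1},\dots,A_{s_m}$, have a common point. Indeed, start at $o$. For $j=1,\dots,m$ in turn, move a distance $t$ towards the nearest point of $D_{s_j}$, stopping early if that point is reached. By (2), no move increases any $u_s$. So $u_{s_j}\le-t$ after the $j$-th move, and this remains true afterwards. The final point lies in every $A_{s_j}$.

By Helly's theorem, some point $y_t$ lies in all the $A_s$. Then $F(y_t)\le-t$, and hence $t\le d(o,y_t)\le mt$. Letting $t\to\infty$ gives $\lambda\le-1/m$.

**Step 2: the point $\xi(f)$.** Call a sequence $x_n\to\infty$ *steep* if $F(x_n)/d(o,x_n)\to\lambda$. If a steep sequence converges to the endpoint of a ray $c$ issuing from $o$, then convexity of $F$ on $[o,x_n]$ gives
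$$F(c(t))\le\lambda t\qquad\text{for all }t\ge0.$$

At most one ray from $o$ has this property. Suppose that two distinct rays $c,c'$ do. By convexity of the metric, there is $\varepsilon\in(0,1)$ with $d(c(t),c'(t))\ge\varepsilon t$ for large $t$. Put $\theta=\sqrt{1-\varepsilon^2/4}$. By (1), the midpoint $z_t$ of $c(t)$ and $c'(t)$ satisfies $d(o,z_t)\le\theta t$. Also $F(z_t)\le\lambda t$. Hence $z_t\to\infty$ and
$$F(z_t)/d(o,z_t)\le\lambda/\theta<\lambda,$$
contradicting the definition of $\lambda$.

By compactness of $X\cup\partial X$, all steep sequences therefore converge to the same point. This is $\xi(f)$.

Adding a constant to $f$ does not change $F$. Replacing $o$ by $o'$ changes each $u_s$, and hence $F$, by at most $d(o,o')$, so it does not change which sequences are steep. Thus $\xi(f)$ depends only on the metric and the class of $f$. ∎

## 4. Proof of Proposition B

We use the same symbol for a function and its class in $\mathcal E=\mathcal E(X)$. Let
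$$Q=\{q_x:x\in X\}\subset\mathcal E.$$
The map $x\mapsto q_x$ is continuous. It is injective, since $x$ is the minimum point of $q_x$.

The set $Q$ is closed. Indeed, if $d(o,x)\ge1$, then $q_x$ drops by $2d(o,x)-1$ along the first unit of $[o,x]$. So if $q_{x_n}$ converges in $\mathcal E$, then $(x_n)$ is bounded and has a convergent subsequence.

### The flats

Consider the vector space
$$V=\{h\in\mathcal E:\ Q+th\subset Q\text{ for all }t\in\mathbb R\}.$$
It acts freely on $X$ by the rule $q_{T_hx}=q_x+h$. Let $E_x$ be the orbit of $x$.

The span of $Q-Q$ contains $V$ and carries a symmetric bilinear form. For $h=\sum a_iq_{x_i}$ and $k=\sum c_jq_{y_j}$ with $\sum a_i=\sum c_j=0$, set
$$\langle h,k\rangle=-\tfrac12\sum_{i,j}a_ic_j\,d(x_i,y_j)^2=-\tfrac12\sum_jc_j\,h(y_j)=-\tfrac12\sum_ia_i\,k(x_i).$$
The last two expressions show that this depends only on the classes $h$ and $k$. Since $\langle q_x-q_y,q_x-q_y\rangle=d(x,y)^2$, we get, for $h,k\in V$,
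$$d(T_hx,T_hy)=d(x,y),\qquad d(T_hx,T_kx)^2=\langle h-k,h-k\rangle .$$

So $V$ acts by isometries, the form is positive definite on $V$, and each $E_x$ is isometric to the inner product space $V$. As $X$ is proper, $V$ is finite-dimensional. Thus each $E_x$ is a flat, and in particular is closed and convex.

The construction involves no choices, so it is respected by isometries. Each function $g_x$ is convex, 1-Lipschitz and constant on $V$-orbits. Since $V$ acts by isometries,
$$|g_x-g_y|\le d(x,y). \tag{4}$$

### An identity for affine functions

A function $b$ is *affine* if both $b$ and $-b$ are convex.

**Lemma 1.** *Let $b$ be affine and 1-Lipschitz, and suppose that $b(x)-b(y)=d(x,y)=t$. Then $q_y=q_x+2tb$ in $\mathcal E$.*

*Proof.* Put $a=t\,(2b-b(x)-b(y))$ and $\varphi=q_x+a$. Since $q_x\ge(b-b(x))^2$,
$$\varphi=q_x+2t(b-b(x))+t^2\ge(b-b(x)+t)^2\ge0.$$
Moreover $\varphi(y)=0$. As $a$ is affine, (1) also holds with $\varphi$ in place of $q_x$. So for every $z$,
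$$0\le\varphi(z_s)\le s\,\varphi(z)-s(1-s)\,q_y(z).$$
Dividing by $s$ and letting $s\to0$ gives $q_y\le q_x+a$. Replacing $(x,y,b)$ by $(y,x,-b)$ gives $q_x\le q_y-a$. ∎

### The criterion

Assume that $0\in K(X)$ but $X$ is not a flat. Let $S\subset\mathcal E$ be the closure of $\{g_x:x\in X\}$. It is compact and metrizable by Arzelà–Ascoli. Its elements are convex, 1-Lipschitz and constant on $V$-orbits. We normalize them to vanish at $o$ and integrate them pointwise.

Since $0\in K(X)$, a weak limit of finitely supported measures gives a probability measure $\nu$ on $S$ with $\int u\,d\nu(u)=0$. Let $S_0$ be its support, and let $P\subset\mathcal E$ be the closed convex cone generated by $S_0$.

**Step 1: $P$ is a vector space of affine functions.** Let $b\in S_0$, and let $U$ be an open neighbourhood of $b$ in $S_0$. Then
$$-\frac1{\nu(U)}\int_Uu\,d\nu(u)=\frac1{\nu(U)}\int_{S_0\setminus U}u\,d\nu(u)\in P.$$
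Shrinking $U$ gives $-b\in P$. Hence $P=-P$. All elements of $P$ are convex, so they are all affine.

**Step 2: for all $b\in S_0$, $x\in X$ and $t\ge0$, there is $y$ with $b(x)-b(y)=d(x,y)=t$.** Write $b=\lim g_{x_n}$, choosing $x_n$ to be the point of its flat nearest to $o$.

If a subsequence of $(x_n)$ converged to a point $w$, then $b=g_w$ by (4). But $E_w\ne X$, and along a shortest segment from $E_w$ to a point outside it, $g_w$ is the function $r\mapsto\sqrt{1+r^2}$. This is not affine, contrary to Step 1.

So $d(o,E_{x_n})\to\infty$, and therefore $b=\lim d(\cdot,E_{x_n})$ in $\mathcal E$. For large $n$, let $y_n$ be the point at distance $t$ from $x$ on the shortest segment from $x$ to $E_{x_n}$. Any accumulation point $y$ of $(y_n)$ has the required property.

**Step 3: the contradiction.** Steps 1 and 2 and Lemma 1 give $Q+2tb\subset Q$ for all $b\in S_0$ and $t\ge0$. Since $Q$ is closed, $Q+P\subset Q$. Since $P$ is a vector space, $P\subset V$.

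Now take any $b\in S_0$ and $x\in X$, and apply Step 2 with $t=1$. By Lemma 1, the resulting point is $y=T_{2b}x$. It lies in the $V$-orbit of $x$, yet $b(y)=b(x)-1$. This is impossible, because $b$ is constant on $V$-orbits. ∎

## 5. Borel fields and amenability

### Definitions

From now on $X=(X_\omega)_{\omega\in\Omega}$ is a field, and we usually omit the index $\omega$.

A *Borel field* comes with sections $p^0=o,p^1,p^2,\dots$ that are dense in every fibre and whose mutual distances are Borel in $\omega$. A section $x$ is *Borel* if every $d(x,p^i)$ is Borel. This agrees with the axioms of [AH], because $d(x,y)=\sup_i|d(x,p^i)-d(y,p^i)|$. A family of nonempty subsets $C_\omega\subset X_\omega$ is a *Borel subfield* if it contains a sequence of Borel sections that is dense in each $C_\omega$.

Choosing in each fibre the first $p^i$ that satisfies a Borel condition gives a Borel section. So does taking a pointwise limit of Borel sections. Every Borel section $x$ arises in this way: take the first $p^i$ within $1/n$ of $x$, and let $n\to\infty$.

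A *Borel function on $X$* is a family $f$ of continuous functions $f_\omega:X_\omega\to\mathbb R$ such that every $f(p^i)$ is Borel. Then $f(x)$ is Borel for every Borel section $x$. A section of $\partial X$ is *Borel* if its Busemann function, normalized at $o$, is a Borel function on $X$. This holds whenever the section is a pointwise limit of Borel sections of $X$.

An *action* of $\mathcal R$ is a family of bijective isometries $\alpha(\omega,\omega'):X_\omega\to X_{\omega'}$, for $(\omega,\omega')\in\mathcal R$, that satisfies the cocycle rule and under which the full group of $\mathcal R$ preserves the set of Borel sections. *Invariant* means invariant over a conull set. Every null set lies in an invariant Borel null set, so we discard null sets without comment.

### Measurability

**Lemma 2.** *Let $X$ be a field as in the Theorem, and let $f$ be a Borel function on $X$.*

*(a) The set $\Omega_f=\{\omega:\operatorname{Min}f_\omega\ne\emptyset\}$ is Borel, and $d(\cdot,\operatorname{Min}f)$ is a Borel function over $\Omega_f$.*

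*(b) If $f$ is convex, then $\operatorname{Min}f$ is a Borel subfield over $\Omega_f$, and $\xi(f)$ is a pointwise limit of Borel sections over $\Omega\setminus\Omega_f$.*

*(c) For every Borel section $x$, the function $g_x$ is Borel.*

*Proof.* (a) We have $\inf f=\inf_if(p^i)$ and
$$d(\cdot,\{f<s\})=\inf\{d(\cdot,p^i):f(p^i)<s\}. \tag{5}$$
Now apply (3) with $s$ rational.

(b) Write $M=\operatorname{Min}f$. Over $\Omega_f$, fix $i$ and take the first $p^j$ with
$$d(p^j,M)<1/n\quad\text{and}\quad d(p^j,p^i)<d(p^i,M)+1/n.$$
As $n\to\infty$, these sections converge to $\pi_Mp^i$, by properness and uniqueness of nearest points. So the sections $\pi_Mp^i$ are Borel, and they are dense in $M$.

Over $\Omega\setminus\Omega_f$ we use the notation of §3. The expression (5) is left-continuous in $s$, so the upper limit defining $F$ may be taken over rational $s$. Thus $F$ is Borel, and so is
$$\lambda=\sup_{n\geq1}\ \inf\{F(p^i)/d(o,p^i):d(o,p^i)>n\}.$$
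Let $x_n$ be the first $p^i$ with $d(o,p^i)>n$ and $F(p^i)/d(o,p^i)<\lambda+1/n$. This sequence is steep, so it converges to $\xi(f)$.

(c) The topology of $\mathcal E(X_\omega)$ is given by the metric $\rho(h-k)$, where
$$\rho(h)=\sum_{r\ge1}2^{-r}\min\Bigl(1,\ \sup\{|h(p^l)-h(o)|:d(o,p^l)<r\}\Bigr).$$
For $i\ge0$ and $t\in\mathbb Q$, put
$$\psi_{i,t}(y)=\inf_j\rho\bigl(q_{p^i}+t(q_y-q_x)-q_{p^j}\bigr).$$
This is a Borel function on $X$ with values in $[0,1]$. It is the distance from $q_{p^i}+t(q_y-q_x)$ to $Q$. Since $Q$ is closed, all the $\psi_{i,t}$ vanish at $y$ exactly when $q_y-q_x\in V$, that is, when $y\in E_x$. So $E_x=\operatorname{Min}\psi$, where $\psi$ is a sum of the $\psi_{i,t}$ with positive summable weights. Apply (a). ∎

### Amenability

We use the definition of [AH], which is Zimmer's fixed point property for fields. Let $\mathcal R$ act by linear isometries on a Borel field of Banach spaces $(B_\omega)$, whose Borel sections are required to form a vector space. Call a section of $(B_\omega^*)$ Borel if its pairing with every Borel section of $(B_\omega)$ is Borel. Suppose that the fibrewise weak-* closed convex hull of a sequence of Borel sections of the dual unit balls is invariant. Then $\mathcal R$ is *amenable* if, in every such situation, this hull contains an invariant Borel section.

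We need one instance of the definition.

**Lemma 3.** *Under the hypotheses of the Theorem, there is a Borel function $f$ on $X$, invariant modulo constants, with $f_\omega\in K(X_\omega)$ almost everywhere.*

*Proof.* Let $B_\omega$ be the Lipschitz-free space of $X_\omega$. This is the completion of the span of the measures $\delta_x-\delta_y$ for the norm
$$\|\sigma\|=\sup\Bigl\{\int u\,d\sigma:\ u\text{ is 1-Lipschitz}\Bigr\}.$$
A functional $\ell$ corresponds to the function $x\mapsto\ell(\delta_x-\delta_o)$. This identifies the dual unit ball with the 1-Lipschitz functions modulo constants. The weak-* topology on it is pointwise convergence, which there coincides with the topology of $\mathcal E(X_\omega)$.

Since 1-Lipschitz functions extend from subsets, the norm of a finitely supported $\sigma$ is a Borel function of its coefficients and of the distances between its points. So the rational combinations of the $\delta_{p^i}-\delta_o$ make $(B_\omega)$ a Borel field of Banach spaces. The section $\delta_x-\delta_y$ is Borel whenever $x$ and $y$ are, so $\mathcal R$ acts on this field by push-forward.

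The field $K(X_\omega)$ is invariant, because its construction is respected by isometries. By (4), it is the closed convex hull of the $g_{p^i}$, which are Borel by Lemma 2(c). Amenability gives $f$. ∎

## 6. Proof of the Theorem

Assume that (i) fails. Let $\mathscr C$ be the set of invariant Borel subfields of $X$ with nonempty closed convex fibres, up to null sets. Each of them is itself a field satisfying the hypotheses of the Theorem.

**Step 1: if $C\in\mathscr C$ and $f$ is a convex Borel function on $C$, invariant modulo constants, then $\operatorname{Min}f\in\mathscr C$.**

The set $\Omega_f$ is Borel and invariant, so it is null or conull. If it were null, $\xi(f)\in\partial C\subset\partial X$ would be an invariant section by Proposition A, and a Borel one by Lemma 2(b). This would give (i). So $\Omega_f$ is conull, and Lemma 2(b) gives the claim.

**Step 2: $\mathscr C$ has a minimal element.** Put
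$$\Phi(C)=\sum_{i\geq0}2^{-i}\int_\Omega\arctan d(p^i,C)\,d\mu .$$
This is a bounded function on $\mathscr C$. If $D\subset C$, then $\Phi(D)\ge\Phi(C)$, with equality only if $D=C$.

Starting from $C_0=X$, choose $C_{n+1}\subset C_n$ in $\mathscr C$ with
$$\Phi(C_{n+1})>\sup\{\Phi(D):D\in\mathscr C,\ D\subset C_n\}-2^{-n}.$$
The function
$$h=\sum_{n\ge1}2^{-n}\bigl(d(\cdot,C_n)-d(o,C_n)\bigr)$$
is 1-Lipschitz, Borel, convex and invariant modulo constants. By Step 1, $C=\operatorname{Min}h$ belongs to $\mathscr C$.

By (2), projecting a point outside $C_n$ onto $C_n$ increases no term of $h$, and it strictly decreases the $n$-th term. Hence $C\subset C_n$ for every $n$. If $D\in\mathscr C$ and $D\subset C$, then for every $n$,
$$\Phi(D)<\Phi(C_{n+1})+2^{-n}\le\Phi(C)+2^{-n}.$$
So $D=C$, and $C$ is minimal.

**Step 3: $C$ is a field of flats.** Lemma 3, applied to $C$, gives a Borel function $f$ on $C$, invariant modulo constants, with $f_\omega\in K(C_\omega)$. In particular $f$ is convex. By Step 1 and minimality, $\operatorname{Min}f=C$, so almost every $f_\omega$ is constant. Thus $0\in K(C_\omega)$, and $C_\omega$ is a flat by Proposition B.

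Finally, let $(c^i)$ be a dense sequence of Borel sections of $C$. The dimension of $C_\omega$ is the rank of the matrix
$$\bigl(d(c^0,c^i)^2+d(c^0,c^j)^2-d(c^i,c^j)^2\bigr)_{i,j}.$$
So the dimension is Borel. It is also invariant, hence almost everywhere constant by ergodicity. This proves (ii). ∎

## Appendix: proof of Helly's theorem

This is the usual topological argument; compare [I]. Suppose that the whole family has empty intersection. By compactness there is a minimal finite subfamily $A_0,\dots,A_k$ with empty intersection, and $k\ge m$. Choose $a_i\in\bigcap_{j\ne i}A_j$.

For $t$ in the standard $k$-simplex $\Delta$, let $\beta(t)$ be the minimum point of $\sum t_iq_{a_i}$, which is unique by (1). Since projections are 1-Lipschitz, $\beta(t)$ lies in every closed convex set that contains the $a_i$ with $t_i>0$. So $\beta$ maps the face $\{t_i=0\}$ into $A_i$. It also takes values in a compact ball, so uniqueness of the minimum makes it continuous.

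Since $\dim X=m-1$, the cover of $X$ by the sets $X\setminus A_i$ has a finite open refinement of multiplicity at most $m$. Grouping the terms of a subordinate partition of unity gives a continuous map $\tau=(\tau_0,\dots,\tau_k):X\to\Delta$ with $\tau_i=0$ on $A_i$. At each point at most $m\le k$ coordinates are nonzero, so $\tau$ takes values in $\partial\Delta$.

The map $\tau\circ\beta:\Delta\to\partial\Delta$ sends each face $\{t_i=0\}$ into itself. Its restriction to $\partial\Delta$ is therefore homotopic to the identity along straight lines. This makes the sphere $\partial\Delta$ contractible, a contradiction. ∎
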